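\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\bar\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Symplectic rigidity of eight dimensional Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ and $M'$ be symplectic Bott manifolds of real dimension at most $8$.
Using almost holomorphic sections of rank two bundles, together with a coupling
construction for two circle actions which need not commute, we prove that every
isomorphism between the integral cohomology rings of $M$ and $M'$ that matches
the symplectic classes is induced by a symplectomorphism.

\begin{description}
\item 2020 Mathematics Subject Classification: 53D20 (57S12, 14M25).
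\item Key words and phrases: Bott manifolds, cohomological rigidity, tame almost
complex structures
\end{description}
\end{abstract}

\section{Introduction}

A \textsl{Bott tower} of height $n$ is a sequence of holomorphic $\PP^1$-bundles
\[
B:\quad B_n\to B_{n-1}\to\cdots\to B_0=\{\text{point}\},
\]
each of which is the projectivization of a sum of two line bundles. The
\textsl{Bott manifold} $B_n$ is a smooth projective toric variety. With a torus
invariant K\"ahler form it is called a \textsl{symplectic Bott manifold}. By
Moser's theorem the form is determined up to isotopy by its class
$\omega\in H^2(B_n;\R)$, so we denote this symplectic manifold by $(B_n,\omega)$.

The smooth classification of these spaces is due to Choi, Hwang and Jang [CHJ].

\textbf{Smooth Rigidity Theorem.} \textsl{Every graded isomorphism between the
integral cohomology rings of two Bott manifolds is induced by a diffeomorphism.}

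Pabiniak and Tolman [PT], following McDuff [Mc], asked whether a symplectic toric
manifold is determined by its cohomology ring and its symplectic class. For Bott
manifolds the strong form of their question reads as follows.

\textbf{Problem.} \textsl{Let $\Phi:H^*(B'_n;\Z)\to H^*(B_n;\Z)$ be a graded ring
isomorphism with $\Phi(\omega')=\omega$. Is $\Phi$ induced by a symplectomorphism
$(B_n,\omega)\to(B'_n,\omega')$?}

For $n=2$ this is the classical case of Hirzebruch surfaces. McDuff [Mc] treated
toric manifolds with the cohomology ring of a product of projective spaces.
Pabiniak and Tolman [PT] gave a positive answer when $\omega$ is rational and the
rational cohomology ring is that of $(\PP^1)^n$. Monotone Bott manifolds were
classified by Cho, Lee, Masuda and Park [CLMP]; see also Cho [Ch] for the
uniqueness of monotone toric structures in general.

We solve the Problem for $n\le4$, with no condition on the ring or on $\omega$.
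In real dimension $8$ the restriction to Bott manifolds is a natural one: Fu,
Gong, Ivanov and Li [FGIL] found projective toric manifolds of this dimension
which have isomorphic cohomology rings and are not homotopy equivalent. We do not
settle the Problem for $n\ge5$.

\section{Main result}

Cohomology has integer coefficients unless others are indicated. We regard
$H^*(B_i)$ as a subring of $H^*(B_n)$, and write $L_u$ for the holomorphic line
bundle with first Chern class $u$.

\textbf{2.1. The ring and the K\"ahler cone.} Write
$B_i=\PP(\mathcal O\oplus L_{\alpha_i})$ with $\alpha_i\in H^2(B_{i-1})$. The two
summands give disjoint sections $T_i^\pm$. We label their classes $t_i^\pm$ so
that $t_i^+-t_i^-=\alpha_i$. The ring $H^*(B_n)$ is generated by the $t_i^-$, with
the relations $t_i^+t_i^-=0$ (see for instance [Du, Lemma 3.3]).

The class $y_i=t_i^++t_i^-$ is the first Chern class of the tangent bundle along
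the fibres of $B_i\to B_{i-1}$. It restricts to $\pm\alpha_i$ on $T_i^\pm$, and
\[
y_i^2=\alpha_i^2,\qquad y_i\equiv\alpha_i \pmod 2. \tag{2.1}
\]
The square free monomials in the $y_i$ form a basis of $H^*(B_n;\Q)$. The
\textsl{support} of a class of degree $2$ is the set of $j$ for which $y_j$
occurs in it.

Replacing $\alpha_i$ by $-\alpha_i$ only interchanges $T_i^+$ and $T_i^-$. We may
also renumber the stages in any order in which $\supp\alpha_i$ precedes $i$ for
all $i$.

Let $K(B_i)$ be the K\"ahler cone, and $K(B)=K(B_n)$. A class on a smooth
projective toric variety is K\"ahler if and only if it is positive on all
invariant curves. Hence, for $\beta\in H^2(B_{i-1};\R)$,
\[
\beta+\lambda y_i\in K(B_i)\iff \lambda>0\ \text{ and }\
\beta\pm\lambda\alpha_i\in K(B_{i-1}). \tag{2.2}
\]
For $\omega=\sum\lambda_iy_i\in K(B)$ put $\omega_k=\sum_{i\le k}\lambda_iy_i$.
From (2.2) and convexity we get $\omega_k\in K(B_k)$, and
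\[
\lambda_i>0;\qquad \lambda_l>|c|\lambda_i\ \text{ if }\ \alpha_i=cy_l. \tag{2.3}
\]

\textbf{Definition 1.} Two towers $B,B'$ are \textsl{matched} if their cohomology
rings are identified so that $y_i=y_i'$ for all $i$. Given
$\omega\in K(B)\cap K(B')$, we write $B\sim B'$ if this identification is induced
by a symplectomorphism $(B_n,\omega)\to(B_n',\omega)$.

For matched towers, $\alpha_i'^2=\alpha_i^2$ and $\alpha_i'\equiv\alpha_i \pmod 2$.
Conversely, any classes $\alpha_i'\in H^2(B_{i-1})$ with these properties define a
tower matched with $B$.

\medskip

\textbf{2.2. The statement.} Our answer to the Problem is the following.

\textbf{Theorem.} \textsl{Let $(B_n,\omega)$ and $(B'_n,\omega')$ be symplectic
Bott manifolds with $n\le4$. Every graded ring isomorphism
$\Phi:H^*(B_n')\to H^*(B_n)$ with $\Phi(\omega')=\omega$ is induced by a
symplectomorphism.}

\textbf{Example 1.} Let $x_1,x_2$ be the standard generators of the cohomology of
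$B_2=\PP^1\times\PP^1$, and let $\delta=2x_1+3x_2$. The data
\[
\alpha_3=x_1+6x_2,\quad \alpha_4=3y_3+\delta;\qquad
\alpha_3'=3x_1+2x_2,\quad\alpha_4'=y_3+3\delta
\]
define matched towers. By (2.2), the class
$m_1x_1+m_2x_2+\lambda_3y_3+\lambda_4y_4$ is K\"ahler on both exactly when
\[
\lambda_3>3\lambda_4>0,\qquad m_1>3\lambda_3+3\lambda_4,\qquad
m_2>6\lambda_3+15\lambda_4.
\]
The two manifolds are symplectomorphic for every such class.

\medskip

\textbf{2.3. Arrangement of the paper.} Section 3 contains the algebra needed to
pass to matched towers. In Section 4 we compare matched towers by finding one
almost complex structure tamed by both symplectic forms. It comes from nowhere
zero, almost holomorphic sections of rank two bundles. A small change of the
$\db$-operator makes such a section holomorphic, and a rescaling then brings the
bundle close to a second split bundle.

This leaves one family of towers over the Hirzebruch surface $\mathbb F_1$.
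Section 5 treats it by joining the two toric manifolds through symplectic
manifolds built from two non-commuting circle actions. The cases are put together
in Section 6, and Section 7 records the origins of the tools.

\section{Preliminaries in algebra}

\textbf{3.1. Classes with equal squares.} The first lemma is a form of the
description of vanishing products in [CM].

\textbf{Lemma 3.1.} \textsl{Let $\beta,\gamma\in H^2(B_n;\Q)$ satisfy
$\beta^2=\gamma^2$ and $\beta\ne\pm\gamma$. Let $k$ be the largest index in their
supports. Then
\[
\beta+\gamma=a(y_k+\delta),\qquad\beta-\gamma=b(y_k-\delta),
\]
where $ab\ne0$, $\delta\in H^2(B_{k-1};\Q)$ and $\delta^2=\alpha_k^2$. If both
supports have at least two elements, they are equal.}

\textbf{Proof.} Write $\beta+\gamma=ay_k+u$ and $\beta-\gamma=by_k+v$. The product
vanishes, so $av+bu=0$ and $ab\alpha_k^2+uv=0$. Both factors are non-zero, so the
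first equation forces $ab\ne0$. Take $\delta=u/a$. If $a=\pm b$, one of
$\beta,\gamma$ is a multiple of $y_k$. Otherwise both have support
$\{k\}\cup\supp\delta$.

\medskip

\textbf{3.2. Reduced towers.}

\textbf{Definition 2.} A tower is \textsl{reduced} if no $\alpha_i$ has the form
$mt_l^++m't_l^-$ with integers $m,m'$ such that $mm'>0$.

In a reduced tower no $\alpha_i$ is a non-zero integer multiple of a $y_l$.

\textbf{Lemma 3.2.} \textsl{Suppose that the rings of two reduced towers are
identified so that they have a common K\"ahler class $\omega$. Then the towers are
matched after a renumbering of their stages.}

\textbf{Proof.} By [CMM, Proposition 4.1], a graded isomorphism between the
cohomology rings of Bott manifolds permutes the lines $\Q y_i$. So we can label
the stages of $B'$ so that $y_i=r_iy_i'$ with $r_i\in\Q$. By (2.3), $r_i>0$. Draw
an arrow $i\to j$ if $j$ lies in $\supp\alpha_i$ or in $\supp\alpha_i'$. Call the
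arrow \textsl{simple} if that support is $\{j\}$. We claim that there is no
oriented cycle.

Put $\rho(i)=0$ if $y_i^2=0$. Otherwise, following (2.1) down the tower $B$, we
find a square root of $y_i^2$ whose support has at least two elements, all less
than $i$. By Lemma 3.1 all square roots of $y_i^2$ with at least two terms have
this support. Let $\rho(i)$ be its largest element. The same lemma shows that $0$
has no square root with two or more terms. Thus $\rho$ is constant along simple
arrows and decreases along the others. A cycle must consist of simple arrows.

Let $w_i$ be the primitive integral class on the ray through $y_i$, and write
$\omega=\sum\mu_iw_i$. Consider a simple arrow, say $\alpha_i=cy_l$. Evaluation on
a fibre gives $2c\in\Z$, and $2c$ is odd because $B$ is reduced. Hence
$w_l=y_l/2$. Then $\alpha_i$ is not divisible by $2$, so $w_i=y_i$ by (2.1). Now
(2.3) gives $\mu_l=2\lambda_l>\lambda_i=\mu_i$. The same holds for the simple
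arrows of $B'$, and the claim follows.

Renumber both towers so that all arrows point downwards. Then
$H^2(B_i)=H^2(B_i')$ for each $i$. Both $y_i$ and $y_i'$ are twice a generator of
$H^2(B_i)/H^2(B_{i-1})$, so $r_i=1$.

\medskip

\textbf{3.3. The second stage.} In a reduced tower, $B_2$ is the Hirzebruch surface
$\mathbb F_m$ with $m=0$ or $1$. Put $F=t_1^\pm$, $E=t_2^-$ and $H=t_2^+=E+mF$.
Let $w_0,w_1,z_-,z_+$ be the homogeneous coordinates, of classes $F,F,E,H$. We use
a dot for intersection numbers.

\textbf{Definition 3.} A pair $u,v\in H^2(B_2;\Q)$ with $uv=0$ is
\textsl{exceptional} if $m=1$ and each of $u,v$ has the form $hH+eE$ with $he>0$.

For an exceptional pair, one of $u+v$ and $u-v$ again has this form. Therefore

\noindent(3.1) \textsl{if $B,B'$ are reduced and matched, and
$\alpha_i,\alpha_i'\in H^2(B_2)$, then the pair $(\alpha_i\pm\alpha_i')/2$ is not
exceptional.}

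\medskip

\textbf{3.4. The fourth stage.} Most of our work concerns matched towers of height
$4$ with $B_2=B_2'=\mathbb F_m$, $m\le1$, and
\[
\alpha_4=U+V,\quad\alpha_4'=U-V,\qquad
U=\tfrac a2(y_3+\delta),\quad V=\tfrac b2(y_3-\delta). \tag{3.2}
\]
Here $a\ne b$ are positive integers, $\delta\in H^2(B_2;\Q)$,
$\delta^2=\alpha_3^2$, and $U,V$ are integral. Put
\[
P_1=\tfrac12(\delta+\alpha_3),\qquad P_2=\tfrac12(\delta-\alpha_3),\qquad
c=\gcd(a,b).
\]
Then $P_1P_2=0$ and
\[
U=a(t_3^-+P_1)=a(t_3^++P_2),\qquad V=b(t_3^+-P_1). \tag{3.3}
\]
In particular $cP_1$ and $cP_2$ are integral. By changing the signs of $\alpha_3$
and $\delta$ we may interchange $P_1,P_2$ or negate both. A change in the sign of
$\delta$ interchanges $U$ and $V$, and negates $\alpha_4'$.

Suppose that $(P_1,P_2)$ is exceptional and $B$ is reduced. Since
$\alpha_3=P_1-P_2$, we may assume
\[
P_i=h_iH+e_iE,\qquad h_i,e_i>0,\qquad h_1h_2=e_1e_2. \tag{3.4}
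\]
We then write $d_i=h_i+e_i=P_i\cdot F$. Note that $P_i\cdot E=-e_i$.

Finally we describe the moment polytope of $(B_4,\omega)$. For $|x|\le1$,
\[
\omega_3+\lambda_4x\alpha_4=\omega_2+\tfrac p2(y_3+\delta)+\tfrac q2(y_3-\delta),
\qquad p=\lambda_3+a\lambda_4x,\quad q=\lambda_3+b\lambda_4x.
\]
This class restricts to $\omega_2+pP_1-qP_2$ on $T_3^+$ and to
$\omega_2-qP_1+pP_2$ on $T_3^-$. So the polytope lies over the polygon
$\{|x|\le1,\ -q\le A\le p\}$, and its slice at $(x,A)$ is the moment polygon of
the class
\[
\omega_2+A_1P_1+A_2P_2,\qquad A_1=A,\quad A_2=p-q-A. \tag{3.5}
\]
If $\alpha_4$ is replaced by $\alpha_4'$, the same holds with
$q=\lambda_3-b\lambda_4x$.

\section{Geometry from almost holomorphic sections}

In this section $B$ and $B'$ are matched and $\omega\in K(B)\cap K(B')$.

\textbf{4.1. Bridges.} On each stage of each tower fix a Riemannian metric, and
Hermitian metrics on the line bundles belonging to a basis of $H^2$.

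A \textsl{structure} on $B_i$ is an almost complex structure $J$ together with a
$\db$-operator on each of these bundles, that is, the $(0,1)$-part with respect to
$J$ of a complex connection. Tensor products give an operator $\db_u$ on every
$L_u$. We compare $J$ with the standard complex structure, and the operators with
the $(0,1)$-parts of the Chern connections. The differences are tensors. They
define a $C^0$ topology on the set of structures, and the sum of their $C^0$ norms
is the \textsl{defect} of the structure.

Let a structure on $B_{i-1}$ be given. Let $u-v=\pm\alpha_i$, and let $D$ be a
$\db$-operator on $\mathcal E=L_u\oplus L_v$. These data induce a structure on
$B_i=\PP(\mathcal E)$. Namely, lift $J$ horizontally by any connection whose
$(0,1)$-part is $D$, pull back the line bundles of the base, and restrict the pull
back of $D$ to the tautological bundle. The result depends pointwise and smoothly
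on the data, and standard data give the standard structure.

\textbf{Definition 4.} A \textsl{bridge} at stage $i$ consists of a structure on
$B_i$, a diffeomorphism $B_i\to B_i'$ inducing the given identification of rings,
and lifts of this diffeomorphism to the basic line bundles. The structure can be
carried to $B_i'$, so a bridge has one defect on $B_i$ and another on $B_i'$.

Suppose that
\[
u-v=\pm\alpha_i,\qquad u+v=\pm\alpha_i'. \tag{4.1}
\]

\textbf{Lemma 4.1.} \textsl{Take a bridge at stage $i-1$ and an operator $D$ on
$\mathcal E$ which induces $\db_{u+v}+\eta$ on $\det\mathcal E$. Assume that
$Df=0$ for a nowhere zero section $f$. Then the induced structure on $B_i$ belongs
to a bridge. Its defect on $B_i'$ can be made less than a given positive number,
provided that $\eta$ and the defect of the given bridge are sufficiently small on
$B_{i-1}'$. The required smallness does not depend on $f$ or $D$.}

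\textbf{Proof.} For $t>0$ consider the isomorphism
\[
G_t:\mathcal E\to\mathcal O\oplus L_{u+v},\qquad
G_t(\xi)=\bigl(t\langle\xi,f\rangle/|f|^2,\ t^{-1}f\wedge\xi\bigr).
\]
It carries $D$ to a triangular operator with diagonal $(\db,\db_{u+v}+\eta)$. The
entry off the diagonal is $t^2$ times a fixed tensor, so it is as small as we
please in the metrics of $B'$. Together with the given bridge, $G_t$ yields a
diffeomorphism $B_i\to B_i'$ and identifies the tautological bundles. It preserves
$y_i$, since it is holomorphic on the fibres. This proves the lemma.

Any nowhere zero section $f$ can be made holomorphic. Let
$\db=\db_u\oplus\db_v$, and let $\Pi$ be the orthogonal projection onto $f^\perp$.
Put
\[
D=\db-\mathcal A,\qquad
\mathcal A\xi=\frac{\langle\xi,f\rangle}{|f|^2}\,\db f
-\frac{\langle\db f,f\rangle}{|f|^2}\,\Pi\xi. \tag{4.2}
\]
Then $Df=0$ and $\operatorname{tr}\mathcal A=0$. On each tangent vector,
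$|\mathcal A|\le2|\db f|/|f|$.

\textbf{Definition 5.} A pair $(u,v)$ is \textsl{admissible} on $B_{i-1}$ if, for
every $\epsilon>0$, the bundle $L_u\oplus L_v$ has a nowhere zero smooth section
with $|\db f|\le\epsilon|f|$ in the standard structure.

For example $(0,v)$ is admissible, by $f=(1,0)$. This pair serves whenever
$\alpha_i'=\pm\alpha_i$.

\textbf{Lemma 4.2.} \textsl{Suppose that for each $i\le k$ some pair satisfying
(4.1) is admissible on $B_{i-1}$. Then there are bridges at stage $k$ with both
defects arbitrarily small. If $k=n$, then $B\sim B'$.}

\textbf{Proof.} We use induction on $k$. Choose first $f$ with
$|\db f|\le\epsilon|f|$. Then choose a bridge at stage $k-1$ whose defects are
less than $\epsilon$, and so small that $|\db f|\le2\epsilon|f|$ holds in its
structure. Apply (4.2) and Lemma 4.1.

At stage $n$, fix K\"ahler forms of class $\omega$ on $B_n$ and $B_n'$. Tameness
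is a $C^0$-open condition. So if both defects are small, the first form and the
pull back of the second tame the same $J$. The segment between them consists of
cohomologous symplectic forms, and Moser's theorem applies.

\textbf{Lemma 4.3.} \textsl{For any tower $B$ and $\omega\in K(B)$ there is a
reduced tower $B'$, matched with $B$, such that $\omega\in K(B')$ and $B\sim B'$.}

\textbf{Proof.} Take the least $i$ with $\alpha_i=mt_l^++m't_l^-$ and $mm'>0$. We
may assume $m,m'>0$. Replace $\alpha_i$ by $\alpha_i'=mt_l^+-m't_l^-$ and keep the
other $\alpha_j$.

The classes $t_l^\pm$ are represented by disjoint effective divisors. Hence
$(t_l^+\cdot C)(t_l^-\cdot C)\ge0$, and $|\alpha_i'\cdot C|\le|\alpha_i\cdot C|$,
for every irreducible curve $C$ in $B_{i-1}$. By (2.2), $\omega$ is still
K\"ahler. The pair $(mt_l^+,m't_l^-)$ has a nowhere zero holomorphic section. So
Lemma 4.2 applies, with the new tower in the role of $B$.

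The replacement lowers either the top index of $\alpha_i$ or the absolute value of
its top coefficient, which lies in $\frac12\Z$. Hence the process ends.

\medskip

\textbf{4.2. Pairs on the second stage.} From now on $B_2=B_2'=\mathbb F_m$ with
$m\le1$.

\textbf{Lemma 4.4.} \textsl{Let $u,v\in H^2(B_2)$ be a non-exceptional pair with
$uv=0$. After interchanging $u,v$ and negating both if necessary, there exist a
holomorphic section $s$ of $L_u$ and, for either sign, a smooth section $\sigma$
of $L_{\pm v}$ such that}

\textsl{(1) $\sigma\ne0$ and $\db\sigma=0$ at every point of $C=s^{-1}(0)$.}

\noindent\textsl{For a given curve $C'$ one can arrange further that}

\textsl{(2) $\sigma$ is holomorphic near $C\cap C'$.}

\noindent\textsl{The pairs $(u,\pm v)$ are admissible.}

\textbf{Proof.} It suffices to construct $\sigma$ near $C$, since it can then be
cut off. If $u=0$, take $s=1$. If $u,v$ are non-zero multiples of $F$, take powers
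of $w_0$ and $w_1$.

In the remaining case $u$ and $v$ are integer multiples of primitive classes
$dE+kF$ and $dE+k'F$, where $d>0$ and $k+k'=md$. We may assume that $k\ge k'$ and
that the first multiple is positive. Then $k\ge0$, and $k'\le0$ because the pair
is not exceptional. By taking powers, it is enough to treat the two primitive
classes. For a constant $\tau\ne0$ put
\[
s=z_-^dw_0^k-\tau z_+^dw_1^{-k'},\qquad
\sigma=\chi\,z_-^dw_1^{k'}+(1-\chi)\,\tau z_+^dw_0^{-k}.
\]
Here $\chi$ is a function on $\PP^1$, equal to $1$ near $w_0=0$ and to $0$ near
$w_1=0$. On $C$ the two monomials in $\sigma$ have no zeros over $w_1\ne0$ and
$w_0\ne0$ respectively, and they agree over $w_0w_1\ne0$. This gives (1). For
general $\tau$ the set $C\cap C'$ is finite. We obtain (2) by taking $\chi$
locally constant near its image.

Finally, by (1) the section $f=(s,r\sigma)$ satisfies $|\db f|/|f|\to0$ uniformly
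as $r\to0$.

\medskip

\textbf{4.3. An estimate.} Consider smooth sections $X,Y,s,\sigma$ of line bundles
with $\db$-operators on a compact almost complex manifold. Assume that $Xs$ and
$Y\sigma$ lie in the same bundle, and that neither $X,Y$ nor $s,\sigma$ have a
common zero. Normalize the metrics so that $|X|^2+|Y|^2=1$, and use them to regard
$\bar X,\bar Y$ as sections of the dual bundles. For integers $k,l\ge1$ put
\[
g_1=Xs-\epsilon Y\sigma,\qquad g_2=\bar Ys+\epsilon\bar X\sigma,\qquad
f=(g_1^k,\ \kappa\,\epsilon^{\max(k-l,0)}g_2^l). \tag{4.3}
\]

\textbf{Lemma 4.5.} \textsl{Suppose that $\db s=0$, $\db X=\nu X$ and
$\db Y=\nu'Y$. Suppose also that $\Theta=\db\sigma+(\nu'-\nu)\sigma$ vanishes near
$s^{-1}(0)$. Let $\gamma>0$. If $\kappa>0$ is small, and then $\epsilon>0$ is
small, the section $f$ is nowhere zero and}
\[
|\db f|\le(\gamma+k|\nu|+l|\nu'|)\,|f|.
\]
\textsl{The choices are uniform for compact families of data with $\Theta=0$.}

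\textbf{Proof.} We have
\[
s=\bar Xg_1+Yg_2,\qquad\epsilon\sigma=-\bar Yg_1+Xg_2,\qquad
\rho^2:=|g_1|^2+|g_2|^2=|s|^2+\epsilon^2|\sigma|^2.
\]
So $\rho$ is bounded, and it is at least a constant times $\epsilon$. Put
$e=\epsilon|\Theta|$. Clearly $\db g_1=\nu g_1+O(e)$. Solving the first identity
for $g_2$ where $|Y|\ge\frac12$, and the second where $|X|\ge\frac12$, gives
\[
\db g_2=-\nu'g_2+O(|g_1|+e).
\]
Write $r=\kappa\epsilon^{\max(k-l,0)}$. It remains to bound the three terms
\[
r|g_2|^{l-1}|g_1|,\qquad |g_1|^{k-1}e,\qquad r|g_2|^{l-1}e
\]
by $\gamma(|g_1|^k+r|g_2|^l)$, for an arbitrary $\gamma\in(0,1)$.

The first bound is clear if $|g_1|\le\gamma|g_2|$. Otherwise
$|g_1|\ge\gamma\rho/2$, and the term is at most
$\gamma^{1-l}r|g_1|^{l-k}|g_1|^k$. By the bounds on $\rho$ we have
$r|g_1|^{l-k}\le C(\gamma)\kappa$. So a small $\kappa$ suffices.

The other two terms occur only where $\rho\ge\rho_0$, for a fixed $\rho_0>0$. The
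second bound is clear if $e\le\gamma|g_1|$. Otherwise $|g_1|=O(\epsilon)$ and
$|g_2|\ge\rho_0/2$, and the term is $O(\epsilon^k)=o(r)$. The third bound is clear
if $e\le\gamma|g_2|$. Otherwise $|g_1|\ge\rho_0/2$, and the term is $O(\epsilon)$.

\medskip

\textbf{4.4. Two applications to the fourth stage.} Let $B,B'$ be reduced, of
height $4$, and as in (3.2). Let $X$ and $Y$ be the $c$-th powers of the sections
defining $T_3^-$ and $T_3^+$. If $s$ and $\sigma$ are sections of $L_{cP_1}$ and
$L_{cP_2}$, and $(k,l)=(a/c,b/c)$, then by (3.3) formula (4.3) gives a section of
$L_U\oplus L_{-V}$. The pair $(U,-V)$ satisfies (4.1).

\textbf{Lemma 4.6.} \textsl{If $(P_1,P_2)$ is not exceptional, then $B\sim B'$.}

\textbf{Proof.} By (3.1) and Lemma 4.4 there is a pair $(u,v)$ satisfying (4.1) for
$i=3$, with sections $s_3,\sigma_3$ as in that lemma. Put $C'=s_3^{-1}(0)$. After
the sign changes allowed in 3.4, Lemma 4.4 also gives sections $s,\sigma$ of
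$L_{cP_1},L_{cP_2}$ satisfying (1) and (2). Define a $(0,1)$-form on $B_2$ by
\[
\eta=\pm\frac{\chi\,\db\sigma}{c\,\sigma},
\]
where $\chi$ is a cut-off function equal to $1$ near $C=s^{-1}(0)$. If the support
of $\chi$ is close enough to $C$, then $\eta$ is arbitrarily small by (1), and its
support misses $C'$ by (2). Cut off $\sigma_3$ so that it vanishes near the support
of $\eta$.

Let $\mathfrak s_\eta$ be the structure on $B_3=\PP(L_u\oplus L_v)$ induced by the
standard structure on $B_2$ and the operator $\db_u\oplus(\db_v+\eta)$. In this
structure one of the two coordinate sections is holomorphic, and the other has
logarithmic $\db$-derivative $-\eta$. Thus $\db X=\nu X$ and $\db Y=\nu'Y$, with
$\{\nu,\nu'\}=\{0,-c\eta\}$. For the right choice of sign in $\eta$, the form
$\Theta$ vanishes near $s^{-1}(0)$. Lemma 4.5 now gives a section $f$ of
$L_U\oplus L_{-V}$ for which $|\db f|/|f|$, computed in $\mathfrak s_\eta$, is
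arbitrarily small when $\eta$ is. Fix $\eta$ and $f$.

Next apply (4.2) to the operator $\db_u\oplus(\db_v+\eta)$ and the section
$(s_3,r\sigma_3)$. Since $\eta\sigma_3=0$, the correction tends to $0$ with $r$.
Starting from the identity bridge at stage $2$, Lemma 4.1 gives bridges at stage
$3$. Their structures tend to $\mathfrak s_\eta$ as $r\to0$, and their defects on
$B_3'$ are small when $\eta$ is. For small $r$ the estimate for the fixed section
$f$ persists. One more application of (4.2) and Lemma 4.1 gives a bridge at stage
$4$ with both defects arbitrarily small. We conclude as in Lemma 4.2.

\textbf{Lemma 4.7.} \textsl{If (3.4) holds and $|\alpha_3'\cdot E|\ge e_1+e_2$,
then $B\sim B'$.}

\textbf{Proof.} The class $\omega_3+\lambda_4\alpha_4'$ is K\"ahler on $B_3'$, and
$\delta\cdot E=-(e_1+e_2)$. So (2.2) gives
\[
\begin{split}
\omega_2\cdot E&>\bigl(\lambda_3+\tfrac{a-b}2\lambda_4\bigr)|\alpha_3'\cdot E|
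+\tfrac{a+b}2\lambda_4(e_1+e_2)\\
&\ge(\lambda_3+a\lambda_4)(e_1+e_2).
\end{split}\tag{4.4}
\]
We use this inequality to give $B_4\to\PP^1$ a K\"ahler form that is flat over a
long cylinder.

The surface $B_2$ and the bundles $L_{\alpha_3},L_{cP_1}$ are associated with a
principal $G$-bundle over $\PP^1$. Here $G=T^3$ rotates the fibre of $B_2$ and
multiplies the two line bundles by scalars. The same is then true of $B_3$, $B_4$,
$L_U$ and $L_V$. We record an element of the Lie algebra of $G$ by its weights, at
the point $z_-=0$ of the fibre, on the cotangent line, on $P_1$ and on $P_2$. The
Chern class of the principal bundle is $(1;-e_1,-e_2)=\xi_0+\xi_1$, where
\[
\xi_0=(r;0,-e_2),\qquad\xi_1=(1-r;-e_1,0),\qquad r=h_1/d_1=e_2/d_2.
\]
On the fibre, $\xi_0$ fixes the sections $z_+^{cd_1}$ of $L_{cP_1}$ and
$z_-^{cd_2}$ of $L_{cP_2}$. Likewise $\xi_1$ fixes $z_-^{cd_1}$ and $z_+^{cd_2}$.

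The moment polygon of a class $\beta$ on $\mathbb F_1$ is
$\{0\le I\le\beta\cdot F,\ 0\le I'\le\beta\cdot E+I\}$. By (3.5), the length of
the polytope of $B_4$ in the direction of the base $\PP^1$ is
\[
\ell=\omega_2\cdot E+(rI-e_2A_2)+((1-r)I-e_1A_1).
\]
The two brackets are moment maps of $\xi_0$ and $\xi_1$ on the fibre of
$B_4\to\PP^1$. We have $I\ge0$ and $A_i\le p\le\lambda_3+a\lambda_4$. So by (4.4)
we can write $\ell=\ell_0+\ell_1+2\varrho$, where $\ell_j$ is a positive moment
map of $\xi_j$ and $\varrho>0$ is a constant.

Present $\PP^1$ conformally as a cylinder $[0,L]\times\R/\Z$ closed by two discs.
Let $\beta_j\ge0$ be a $2$-form of integral $1$ supported in the $j$-th disc. Take
a connection with curvature $\xi_0\beta_0+\xi_1\beta_1$. A holomorphic principal
bundle over $\PP^1$ with structure group $(\C^*)^3$ is determined by its Chern
class, so the connection induces the given complex structures up to isomorphism.
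Let $\beta$ be an area form of total area $2\varrho$, equal to $\varrho/L$ times
the flat form on the cylinder. Minimal coupling gives a K\"ahler form $\Omega$ of
class $\omega$ on $B_4$. It is the orthogonal sum of a fixed form on the fibre and
of $\ell_0\beta_0+\ell_1\beta_1+\beta$ on the horizontal spaces.

The monomials fixed by $\xi_j$ define parallel sections over the union of the
cylinder and the $j$-th disc. Let $\tau$ be a function on $\PP^1$ that increases
from $0$ to $1$ along the cylinder, with slope at most $2/L$. Put
\[
s=(1-\tau)z_+^{cd_1}+\tau z_-^{cd_1},\qquad
\sigma=(1-\tau)z_-^{cd_2}+\tau\zeta z_+^{cd_2}.
\]
For a general constant $\zeta$ of modulus $1$ these have no common zero. Indeed,
for $0<\tau<1$ they prescribe different arguments for $z_-/z_+$.

Define $f$ by (4.3), using invariant metrics. Lemma 4.5 applies on the fibres with
$\nu=\nu'=\Theta=0$. We can therefore fix $\kappa$ and $\epsilon$, independently
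of $L$, so that $|\db f|\le\gamma|f|$ in the vertical directions. In the
horizontal directions $\db f$ vanishes over the discs. Over the cylinder it is at
most $C_\gamma|f|/L$ in the flat metric.

Let $J$ be the almost complex structure on $B_4$ obtained from (4.2). For a vector
$v$ over the cylinder, with vertical part $v'$ and horizontal part $v''$,
\[
\Omega(v,Jv)\ge(1-C\gamma)|v'|^2-\frac{C_\gamma'}L|v'||v''|+\frac{\varrho}L|v''|^2.
\]
Over the discs there is no mixed term. So $\Omega$ tames $J$ if $\gamma$ is small
and then $L$ is large.

Fix these choices. By (3.1) and Lemmas 4.4 and 4.2, there are bridges at stage $3$
whose defects tend to $0$. Extend them by (4.2) and Lemma 4.1, using $f$. The
resulting almost complex structures tend to $J$ on $B_4$, and the defects on $B_4'$
tend to $0$. Moser's theorem applies as before.

\section{Coupling with two circle actions}

This section is devoted to the following lemma.

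\textbf{Lemma 5.1.} \textsl{Let $B,B'$ be as in (3.2), with $\alpha_3'=\alpha_3$,
and assume (3.4). Then $B\sim B'$ for every $\omega\in K(B)\cap K(B')$.}

By (3.5), $B_4$ and $B_4'$ are obtained by twisting a four-manifold over
$\mathbb F_1$ with two commuting circle actions. We shall join the two pairs of
actions through pairs which do not commute, and show that the twisting still makes
sense. All angles take values in $\R/\Z$.

\medskip

\textbf{5.1. The construction.} Let $\mathcal Y$ be a symplectic manifold with a
free Hamiltonian $T^2$-action. Assume that its moment map $\mu=(\mu_1,\mu_2)$ is a
proper map onto a convex open set $\Lambda\subset\R^2$.

\textbf{Definition 6.} A \textsl{system of angles} on $\mathcal Y$ consists of
disjoint closed invariant sets $D_1,D_2$ and smooth maps
$\varphi_i:\mathcal Y\setminus D_i\to\R/\Z$ such that

(1) $\varphi_i((\theta_1,\theta_2)\cdot y)=\varphi_i(y)+\theta_i$;

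(2) the Poisson bracket $\{\varphi_1,\varphi_2\}$ vanishes;

(3) the local Hamiltonian flow of $\varphi_1$ preserves $D_2$, and that of
$\varphi_2$ preserves $D_1$.

The flow of $\varphi_i$ commutes with $T^2$. It changes $\mu_i$ at unit speed and
fixes the other component of $\mu$.

\textbf{Lemma 5.2.} \textsl{Fix a system of angles. Let $N$ be a closed symplectic
manifold with two Hamiltonian circle actions, whose moment maps satisfy
$(A_1,A_2)(N)\subset\Lambda$. There is a closed symplectic manifold
$\mathcal Y\ltimes N$, depending smoothly on the data, with the following
properties.}

\textsl{(1) If the actions commute, it is the reduction of $\mathcal Y\times N$ at
$\mu=(A_1,A_2)$.}

\textsl{(2) A closed symplectic submanifold $N'\subset N$ invariant under both
actions gives a symplectic submanifold $\mathcal Y\ltimes N'$.}

\textsl{(3) If $A_1$ is fixed and $A_2$ is moved by a Hamiltonian isotopy, with
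$(A_1,A_2)(N)$ staying in $\Lambda$, the symplectic class does not change.}

\textbf{Proof.} Let
$Z=\{(y,\xi):\mu(y)=(A_1,A_2)(\xi)\}\subset\mathcal Y\times N$, and let
\[
M_0=\{(y,\xi)\in Z:\ y\notin D_1\cup D_2,\ \varphi_1(y)=\varphi_2(y)=0\}.
\]
The matrix of brackets of the four defining functions has Pfaffian
\[
\pm1\pm\{\varphi_1,\varphi_2\}\{A_1,A_2\}=\pm1.
\]
Hence $M_0$ is symplectic.

Near $D_1$ consider the symplectic submanifold $\{\varphi_2=0,\ \mu_2=A_2\}$, and
on it the Hamiltonian $\mu_1-A_1$. Its flow rotates $y$ by the first circle,
rotates $\xi$ backwards by the first action, and moves $y$ along the flow of
$\varphi_2$ so as to restore $\mu_2=A_2$. At points of $Z$ with $y\in D_1$ this
flow exists for all time. This follows from Definition 6(3), the properness of
$\mu$ and the convexity of $\Lambda$. By compactness the same holds at nearby
points. The description shows that the flow is a free circle action.

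Let $M_1$ be the reduction at level $0$ of a small invariant neighborhood of these
points. Along an orbit with $y\notin D_1$, the angle $\varphi_1$ turns exactly
once. So the set of such orbits is identified symplectically with an open subset
of $M_0$. Define $M_2$ in the same way near $D_2$, and put
$\mathcal Y\ltimes N=M_0\cup M_1\cup M_2$. A sequence in $M_0$ without limit points
in $M_0$ approaches $D_1\cup D_2$, and only sequences approaching $D_i$ can converge
to the compact set $M_i\setminus M_0$. The union is therefore compact and
Hausdorff. Properties (1) and (2) are immediate.

For (3), let the second moment map be $A_2\circ g_t$. It suffices to find a closed
$2$-form on the total space of the family that restricts to the given forms. Since
$A_1$ does not depend on $t$, the form $\omega_{\mathcal Y}+\omega_N$ descends to
the total space of $M_0\cup M_1$. On the total space of $M_2$ the same holds for
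$\omega_{\mathcal Y}+g^*\omega_N$, where $g(\xi,t)=g_t(\xi)$. The two forms differ
by $d(k\,dt)$ for a function $k$, because the isotopy is Hamiltonian. Multiplying
$k$ by a cut-off function patches them together.

\medskip

\textbf{5.2. Angles over $\mathbb F_1$.} In 5.2 and 5.3 we assume that $P_1,P_2$ in
(3.4) are integral. Put
\[
\Lambda_0=\{(\mu_1,\mu_2):\ \omega_2+\mu_1P_1+\mu_2P_2\in K(\mathbb F_1)\}.
\]
Let $\Lambda$ be a bounded open set with smooth strictly convex boundary, whose
closure lies in $\Lambda_0$. Write $I_-,I_+,I_0,I_1$ for the action variables of
$z_-,z_+,w_0,w_1$ on $\C^4$. Let $(\mu_i,\vartheta_i)$ be the action and angle
variables on $T^*T^2$. We take for $\mathcal Y$ the part over $\Lambda$ of the
reduction of $\C^4\times T^*T^2$ by the $2$-torus with moment equation
\[
I_-E+I_+H+(I_0+I_1)F=\omega_2+\mu_1P_1+\mu_2P_2. \tag{5.1}
\]
The rotations of $\vartheta_1,\vartheta_2$ act freely on $\mathcal Y$. Their reduced
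spaces are $\mathbb F_1$ with the classes on the right of (5.1). Pairing (5.1) with
$F$ and $E$ shows that $I_-+I_+$ and $I_0+I_1$ have positive lower bounds over a
neighborhood of $\overline\Lambda$.

\textbf{Lemma 5.3.} \textsl{The manifold $\mathcal Y$ has a system of angles.}

\textbf{Proof.} A Laurent monomial $\mathfrak m$ of class $P_i$ defines a function
$[\mathfrak m]=\vartheta_i+\arg\mathfrak m$ on $\mathcal Y$, away from its zeros and
poles. All these functions commute. Up to a common sign, the flow of
$[\mathfrak m]$ translates the four action variables by the exponents of
$\mathfrak m$.

By (3.4) we can write $(h_1,e_1)=n_1(h,e)$ and $(e_2,h_2)=n_2(h,e)$ in positive
integers. Put $d=h+e$ and $\zeta=\arg\bigl((z_-/z_+)^dw_0^hw_1^e\bigr)$. Then
\[
\begin{aligned}
\phi_1&:=[z_+^{d_1}w_1^{-e_1}],&\phi_1+n_1\zeta&=[z_-^{d_1}w_0^{h_1}],\\
\phi_2&:=[z_+^{d_2}w_0^{-e_2}],&\phi_2+n_2\zeta&=[z_-^{d_2}w_1^{h_2}].
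\end{aligned}
\]
Fix a small $\epsilon>0$ and a smooth convex function $k$, with $k(x)=0$ for
$x\le-\epsilon$ and $k(x)=x$ for $x\ge\epsilon$. Set
\[
\Gamma=I_-/d-I_0/h,\qquad W=I_-/d-k(\Gamma)\le\min(I_-/d,\,I_0/h).
\]
The flow of $\zeta$ fixes $\Gamma$ and changes $W$ at rate $1$. The flow of
$\phi_1$ fixes both. The flow of $\phi_2$ changes $W$ at rate $-n_2k'(\Gamma)$.

\textsl{The first angle.} Choose a smooth map $j$ from the cylinder $\R\times\R/\Z$,
punctured at $(\epsilon/2,0)$, to $\R/\Z$. We require that $j=0$ for
$W\le\epsilon/4$, that $j=\zeta$ for $W\ge3\epsilon/4$, and that $j$ is the polar
angle, up to sign, near the puncture. Define
\[
\varphi_1=\phi_1+n_1j(W,\zeta),\qquad
D_1=\{W=\epsilon/2,\ \zeta=0\}\cup\{W\le\epsilon,\ I_+I_1=0\}.
\]
The formulas for $\phi_1$ and $\phi_1+n_1\zeta$ show that $\varphi_1$ is smooth off
$D_1$. Its flow preserves $\Gamma$.

\textsl{The second angle where $|\Gamma|\ge2\epsilon$.} For $\Gamma\le-2\epsilon$
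take $\varphi_2=\phi_2$ and $D_2=\{I_+=0\}$. For $\Gamma\ge2\epsilon$ take
$\varphi_2=\phi_2+n_2\zeta$ and $D_2=\{I_1=0\}$. In the first region $W=I_-/d$, and
in the second $W=I_0/h$. So $\varphi_2$ commutes with $W$, $\zeta$ and $\phi_1$. The
lower bounds on $I_-+I_+$ and $I_0+I_1$ give $D_2\subset\{W>\epsilon\}$. The
conditions of Definition 6 can now be read off from the exponents.

In these two regions let $\sigma$ be $\exp(2\pi\sqrt{-1}\,\varphi_2)$ times a function
of $I_+$, respectively $I_1$. We take this function to be the square root near $0$,
positive away from $0$, and equal to $1$ outside a small interval. Then $\sigma$ is
smooth, vanishes exactly on $D_2$, and is invariant under the flow of $\varphi_1$.

\textsl{The second angle where $|\Gamma|<3\epsilon$.} Here $W\le\epsilon$ forces
$I_-$ and $I_0$ to be small, so $I_+I_1\ne0$. Thus $D_1$ is given by
$(W,\zeta)=(\epsilon/2,0)$. Let $\mathcal N$ be the set where $(W,\zeta)$ lies in a
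small closed round disc about this point. Near $\mathcal N$ we regard $\zeta$ as a
real number and put
\[
\varphi_2=\phi_2+n_2k'(\Gamma)\zeta,\qquad\sigma=\exp(2\pi\sqrt{-1}\,\varphi_2).
\]
By the rates computed above, $\varphi_2$ commutes with $W$, $\zeta$ and $\phi_1$. So
it commutes with $\varphi_1$, and its flow preserves $D_1$. It agrees with the
earlier definitions on the overlaps.

It remains to extend $\sigma$ to the whole region. The flow of $\varphi_1$ moves
$(W,\zeta)$ radially near the puncture. Choose the direction of time so that it
points out of $\mathcal N$. Every point over $\Lambda$ outside $\mathcal N$ then flows
backwards either to $\partial\mathcal N$ or to the hypersurface lying over the
incoming arc of $\partial\Lambda$. On that hypersurface $\sigma$ is already defined
near $\mathcal N$ and for $|\Gamma|\ge2\epsilon$. Extend it there by a partition of
unity to a smooth complex function of weight $(0,1)$ under $T^2$. Then extend it to
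be constant along the flow lines.

The earlier formulas are invariant under the flow, so the result is smooth and
agrees with them. Put $D_2=\sigma^{-1}(0)$ and $\varphi_2=\arg\sigma$. The invariance
of $\sigma$ gives $\{\varphi_1,\varphi_2\}=0$ and the invariance of $D_2$. This
completes the proof.

\medskip

\textbf{5.3. A path of pairs of circle actions.} Give $S^2$ the round area form of
total area $2\lambda_4$. For $0\le t\le1$ let $x_t:S^2\to[-1,1]$ be the height
function along an axis turned through the angle $\pi t$, so that $x_1=-x_0$. The
functions
\[
p=\lambda_3+a\lambda_4x_0,\qquad q=\lambda_3+b\lambda_4x_t
\]
generate circle actions. By (2.2), $R=p+q>0$.

Let $N_t$ be the symplectic cut [L] of $\R\times\R/\Z\times S^2$, with coordinates
$(A,\theta,\xi)$, to the region $-q\le A\le p$. The two ends collapse to symplectic
spheres $S^+=\{A=p\}$ and $S^-=\{A=-q\}$. The function $A$ generates a circle action
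on $N_t$.

\textbf{Lemma 5.4.} \textsl{There is a smooth family of symplectomorphisms $\psi_t$
of $N_t$ which interchange $S^+$ and $S^-$, such that $(A,A\circ\psi_t)$ takes values
in $\Lambda_0$. For $t=0,1$ one has $A\circ\psi_t=p-q-A$.}

\textbf{Proof.} Let $[p_0,p_1]$ and $[q_0,q_1]$ be the ranges of $p$ and $q$. Apply
(3.5) to both $B$ and $B'$. It shows that $\Lambda_0$ contains $(p_i,-q_j)$ and
$(-q_j,p_i)$ for all $i,j$. By convexity it contains the hexagon
\[
-q_1\le\mu_1,\mu_2\le p_1,\qquad p_0-q_1\le\mu_1+\mu_2\le p_1-q_0. \tag{5.2}
\]
The first inequalities hold for $(A,A\circ\psi_t)$ whatever $\psi_t$ is. As
$\Lambda_0$ is open, it suffices to obtain the last two up to a small error.

Put $u=p-A$ and $v=q+A$. Let $R_p$ and $R_q$ be the averages of $R$ under the flows
of $p$ and $q$. For small $\eta>0$ choose a function $\chi$ on $[0,\infty)$ supported
in $[0,\eta]$, with $\chi(x)=x$ near $0$, $0\le\chi(x)\le x$ and
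$-\eta\le\chi'\le1$. Define $m(A,\xi)\ge0$ by
\[
m^2=uv+\chi(u)(R_p-R)+\chi(v)(R_q-R).
\]
Then $\int_{-q}^pdA/m=\pi+O(\sqrt\eta)$. Multiply $m$ by $1+\beta(\xi)\chi_0(u/R)$,
where $\chi_0$ is a fixed bump function in $(0,1)$. By the implicit function theorem
there is a unique smooth $\beta=O(\sqrt\eta)$ for which the integral becomes exactly
$\pi$. We keep the name $m$ for the result.

Near $S^+$ we have $m^2=u(R_p-u)$, and $R_p$ is invariant under the flow of $p$. So
$m\exp(2\pi\sqrt{-1}\,\theta)$ is smooth on the cut near $S^+$, and vanishes there
transversally. The same holds near $S^-$. Let $\psi_t$ be the time $\pi$ map of
\[
\mathcal H=\frac1{2\pi}\,m\sin2\pi\theta .
\]
Up to a reversal of time, Hamilton's equations give $\dot A=m\cos2\pi\theta$ and
$2\pi\dot\theta=-m_A\sin2\pi\theta$. The point $\xi$ moves by
$\frac1{2\pi}\sin2\pi\theta$ times the Hamiltonian field of $m(A,\cdot)$. On
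$\theta=0$ and $\theta=\frac12$ the point $\xi$ is at rest, and $A$ runs from one end
to the other in time $\pi$. Hence $\psi_t$ interchanges $S^+$ and $S^-$.

The motion of $\xi$ does not change $m$. Therefore, along every trajectory,
\[
\ddot A=mm_A=\tfrac12(p-q)-A+\varepsilon. \tag{5.3}
\]
The error $\varepsilon$ is uniformly bounded, and it is $O(\sqrt\eta)$ outside
$\mathcal Z=\{\min(u,v)\le\eta\}$.

We claim that a trajectory spends time $O(\sqrt\eta)$ in $\mathcal Z$ during
$[0,\pi]$. By the bounds on $\chi'$ there is $c_0>0$, independent of $\eta$ and $t$,
such that $|\ddot A|\ge c_0$ wherever $m\le c_0$. On $\mathcal Z$ we have
$m=O(\sqrt\eta)$, and everywhere $m^2=\dot A^2+(2\pi\mathcal H)^2$. So on a trajectory
that meets $\mathcal Z$, the constant $\mathcal H$ is $O(\sqrt\eta)$. On each interval
where $|\dot A|\le c_0/2$ the function $\dot A$ is then monotone, with speed at least
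$c_0$. Such an interval contributes time $O(\sqrt\eta)$. The number of these intervals
that meet $\mathcal Z$ is bounded, because $\ddot A$ is. This proves the claim.

Multiply (5.3) by $\sin\tau$ and integrate over $0\le\tau\le\pi$. We get
\[
A+A\circ\psi_t=\frac12\int_0^\pi(p-q)\sin\tau\,d\tau+O(\sqrt\eta).
\]
The main term is an average of values of $p-q$. This gives (5.2) up to
$O(\sqrt\eta)$. For $t=0,1$ the functions $p$ and $q$ commute. Then $m^2=uv$, the
error vanishes, and $p,q$ are constant along trajectories. The last assertion
follows.

\medskip

\textbf{5.4. Proof of Lemma 5.1.} Suppose first that $P_1$ and $P_2$ are integral.
Equip $N_t$ with the circle actions generated by $A_1=A$ and $A_2=A\circ\psi_t$. Choose
$\Lambda$ to contain all the values of $(A_1,A_2)$, and put $M_t=\mathcal Y\ltimes N_t$.

The first action has four fixed points, and the values of $A$ at them do not depend on
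$t$. So the equivariant symplectic class is constant, and the equivariant Moser theorem
identifies all the $(N_t,A)$ with one another. The manifold $N_t$ is simply connected.
Under this identification $A_2$ therefore moves by a Hamiltonian isotopy. By Lemma
5.2(3), the symplectic class of $M_t$ is constant.

By Lemma 5.2(1), $M_0$ and $M_1$ are toric, with the polytopes described in (3.5).
Delzant's theorem identifies them with $(B_4,\omega)$ and $(B_4',\omega)$. The spheres
$S^\pm$ give disjoint symplectic hypersurfaces $\mathcal T_t^\pm\subset M_t$. At both
ends these are the inverse images of $T_3^\pm$.

In general, let $\bar B_3=\PP(\mathcal O\oplus L_{c\alpha_3})$. The fibrewise $c$-th
power $B_3\to\bar B_3$ pulls $\bar y_3$ back to $cy_3$. The data
$(a/c,\,b/c,\,c\delta)$ define $\bar B_4$ and $\bar B_4'$ over $\bar B_3$ as in (3.2),
with the integral classes $cP_1,cP_2$. Then $B_4$ and $B_4'$ are their $c$-fold cyclic
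covers, branched along the two hypersurfaces. By (2.2), $\omega$ is the pull back of a
class that is K\"ahler on both. So we have a family $(M_t,\Omega_t)$ as above which joins
$\bar B_4$ to $\bar B_4'$. The class of $\mathcal T_t^+-\mathcal T_t^-$ is divisible by
$c$, and the cohomology has no torsion. Hence the cyclic covers
$\pi_t:\widetilde M_t\to M_t$ form a smooth family from $B_4$ to $B_4'$.

If $c>1$, choose exact forms $\varsigma_t$ which are positive on the normal planes
$\ker d\pi_t$ along the ramification locus. They exist by the usual construction in a
tubular neighborhood, and they form a convex set. For $t=0,1$ we take the difference
between a K\"ahler form of class $\omega$ and $\pi_t^*\Omega_t$. The form
$\pi_t^*\Omega_t^4$ is positive off the ramification locus, and
$\pi_t^*\Omega_t^3\wedge\varsigma_t$ is positive on it. So
$\pi_t^*\Omega_t+\epsilon\varsigma_t$ is symplectic for small $\epsilon>0$, and it is
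K\"ahler at both ends.

In either case Moser's theorem gives a symplectomorphism
$(B_4,\omega)\to(B_4',\omega)$. It induces an automorphism $\Psi$ of the common ring.
This automorphism fixes $\omega$, and it fixes $y_3$ because the two hypersurfaces
persist in the family. By [CMM, Proposition 4.1], $\Psi$ permutes the lines $\Q y_i$.

We have $y_1^2=y_2^2=0$, whereas $y_4^2\ne0$ since $a\ne b$ and $\delta\ne0$. Hence
$\Psi$ fixes $y_4$ and $\omega_2$, and permutes the primitive classes $H-E$ and $H+E$
up to sign. The K\"ahler class $\omega_2$ has distinct positive coefficients with
respect to these two classes. So $\Psi$ is the identity, and $B\sim B'$.

\section{Proof of the Theorem}

Identify the two rings by $\Phi$. By Lemma 4.3 we may assume that both towers are
reduced. By Lemma 3.2 we may assume that they are matched. We have to show that
$B\sim B'$.

The classes $\alpha_2$ and $\alpha_2'$ lie in $\{0,\pm F\}$ and are congruent modulo
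$2$. So we may take $B_2=B_2'$. If $\alpha_i$ and $\alpha_i'$ lie in $H^2(B_2)$, then by
(3.1) and Lemma 4.4 some pair satisfying (4.1) is admissible. Lemma 4.2 therefore
proves the Theorem for $n\le3$. It also proves it for $n=4$ when
$\alpha_4'=\pm\alpha_4$, or when both of these classes lie in $H^2(B_2)$.

In the remaining case Lemma 3.1 applies to $\alpha_4,\alpha_4'$ with $k=3$. The numbers
$a$ and $b$ are integers, being the degrees of $(\alpha_4\pm\alpha_4')/2$ on a fibre of
$B_3\to B_2$. After changing signs, and interchanging $B$ and $B'$ if necessary, they
are positive. They are distinct because $B$ is reduced. We are thus in the situation
(3.2), and there are three cases.

\textsl{Case 1. The pair $(P_1,P_2)$ is not exceptional.} Lemma 4.6 gives $B\sim B'$.

Otherwise we may assume (3.4), so that $\delta=(h_1+h_2)H+(e_1+e_2)E$.

\textsl{Case 2. $|\alpha_3'\cdot E|\ge e_1+e_2$.} Lemma 4.7 gives $B\sim B'$.

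\textsl{Case 3. $|\alpha_3'\cdot E|<e_1+e_2$.} From $\alpha_3'^2=\delta^2$ we get
$|\alpha_3'\cdot H|<h_1+h_2$. Hence the classes
\[
P_1'=\tfrac12(\delta+\alpha_3'),\qquad P_2'=\tfrac12(\delta-\alpha_3')
\]
also satisfy (3.4). Let $B''$ be the matched tower with $\alpha_3''=\alpha_3'$ and
$\alpha_4''=\alpha_4$. We claim that $\omega\in K(B'')$. We must check that
$\omega_3\cdot C>\lambda_4|\alpha_4\cdot C|$ for each invariant curve $C$ of $B_3'$.

For a fibre of $B_3'\to B_2$ this follows from $\omega\in K(B)$. Any other invariant
curve lies in one of the two sections. There $(U,V)$ restricts to $(aP_1',-bP_2')$ or to
$(aP_2',-bP_1')$. The classes $P_1'$ and $P_2'$ have the same sign on each of $F$, $H$
and $E$. So $U\cdot C$ and $V\cdot C$ have opposite signs, and
$|\alpha_4\cdot C|\le|\alpha_4'\cdot C|$. The claim follows from $\omega\in K(B')$.

The towers $B$ and $B''$ differ only at the third stage, so $B\sim B''$ by (3.1) and
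Lemmas 4.4 and 4.2. The towers $B''$ and $B'$ satisfy the hypotheses of Lemma 5.1, so
$B''\sim B'$. Thus $B\sim B'$, and the Theorem is proved.

\section{Historical remarks}

\textbf{7.1. Nowhere zero sections.} Ishida [I] proved that $L_u\oplus L_v$ has a nowhere
zero continuous section over a Bott manifold whenever $uv=0$. This gives a smooth
isomorphism with $\mathcal O\oplus L_{u+v}$, and it is the basic move in the smooth
classification, both in dimension $8$ [C] and in general [CHJ]. Definition 5 asks for a
quantitative form of such a section. The use of approximately holomorphic sections in
symplectic geometry goes back to Donaldson [Do], although no result of that theory is
needed here.

\textbf{7.2. Degenerations.} The rescaling in Lemma 4.1 is the familiar degeneration of an
extension to a direct sum. For integrable structures it underlies the passage from
Bott--Samelson varieties to Bott towers in Grossberg and Karshon [GK]. The
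symplectomorphisms of [PT] come from toric degenerations of projective varieties. The
operators in Section 4 are not required to be integrable, so no holomorphic deformation
between the two manifolds is needed.

\textbf{7.3. The symplectic class.} For toric bundles over a projective space, Fanoe [Fa]
showed that isomorphic symplectic bundles have symplectomorphic total spaces once the base
is sufficiently large. The work in Sections 4 and 5 goes into reaching every class that is
K\"ahler on both sides. The coupling form in Lemma 4.7 is standard [GLS]. The perturbation
of a form pulled back to a branched cover, used in 5.4, is the one found in Gompf [Go] and
Auroux [Au].

\textbf{7.4. Higher towers.} Lemmas 3.1, 3.2 and 4.1--4.3 hold for every $n$. They reduce
the Problem to reduced matched towers, and solve it whenever admissible pairs exist at all
stages. The arguments in 4.4 and in Section 5 use the fact that $\delta$ lives on a surface.
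This can fail for $n\ge5$, and the Problem is left open there.

\begin{center}
\textbf{References}
\end{center}

[Au] D. Auroux, Symplectic 4-manifolds as branched coverings of $\C\PP^2$, Invent. Math.
139 (2000), 551--602.

[C] S. Choi, Classification of Bott manifolds up to dimension 8, Proc. Edinb. Math. Soc. 58
(2015), 653--659.

[Ch] Y. Cho, Uniqueness of toric structures on monotone symplectic manifolds,
arXiv:2612.44084.

[CHJ] S. Choi, T. Hwang and H. Jang, Strong cohomological rigidity of Bott manifolds,
arXiv:2202.10920.

[CLMP] Y. Cho, E. Lee, M. Masuda and S. Park, Unique toric structure on a Fano Bott manifold,
arXiv:2005.02740.

[CM] S. Choi and M. Masuda, Classification of $\Q$-trivial Bott manifolds, J. Symplectic
Geom. 10 (2012), 447--461.

[CMM] S. Choi, M. Masuda and S. Murai, Invariance of Pontrjagin classes for Bott manifolds,
Algebr. Geom. Topol. 15 (2015), 965--986.

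[Do] S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, J. Differential
Geom. 44 (1996), 666--705.

[Du] H. Duan, Multiplicative rule of Schubert classes, Invent. Math. 159 (2005), 407--436.

[Fa] A. Fanoe, Toric structures on symplectic bundles of projective spaces, arXiv:1202.3422.

[FGIL] X. Fu, T. Gong, S. O. Ivanov and Y. Li, Cohomological non-rigidity of toric manifolds,
arXiv:2609.39707.

[GK] M. Grossberg and Y. Karshon, Bott towers, complete integrability, and the extended
character of representations, Duke Math. J. 76 (1994), 23--58.

[GLS] V. Guillemin, E. Lerman and S. Sternberg, Symplectic fibrations and multiplicity
diagrams, Cambridge Univ. Press, 1996.

[Go] R. Gompf, Symplectically aspherical manifolds with nontrivial $\pi_2$, Math. Res. Lett.
5 (1998), 599--603.

[I] H. Ishida, Filtered cohomological rigidity of Bott towers, Osaka J. Math. 49 (2012),
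515--522.

[L] E. Lerman, Symplectic cuts, Math. Res. Lett. 2 (1995), 247--258.

[Mc] D. McDuff, The topology of toric symplectic manifolds, Geom. Topol. 15 (2011), 145--190.

[PT] M. Pabiniak and S. Tolman, Symplectic cohomological rigidity via toric degenerations,
arXiv:2002.12434.

\end{document}
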